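\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gon}{gon}
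\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Optimal criteria for higher order embeddings\\ of cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi:Y\to X$ be a cyclic covering of degree $d$ defined by a line bundle $M$. We prove that $\pi^*L$ is $k$-very ample if $L-qM$ is $\lfloor (k-q)/(q+1)\rfloor$-very ample for $0\le q\le\min(k,d-1)$, and that each of these numbers is best possible, in every degree and dimension. We also determine the optimal criterion for $k$-jet ampleness on unbranched cyclic coverings, and we give extensions to non-cyclic coverings.
\end{abstract}

\section*{Introduction}

The notions of $k$-very ampleness \cite{BFS} and $k$-jet ampleness \cite{BS} measure how many conditions can be imposed independently on the sections of a line bundle. Their behaviour under a cyclic covering $\pi:Y\to X$ of degree $d$, defined by a line bundle $M$ and a smooth (possibly empty) divisor $B\in|dM|$, was studied by Bauer, Di Rocco and Szemberg \cite{BDS}. They obtained two criteria, in which $q$ runs from $0$ to $\min(k,d-1)$. The pull-back $\pi^*L$ is $k$-jet ample if each $L-qM$ is $(k-q)$-jet ample, and it is $k$-very ample if each $L-qM$ is $\sigma(k,d,q)$-very ample. Here $\sigma(k,d,0)=k$ and
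\begin{equation}\label{sigma}
 \sigma(k,d,q)=\max\left\{k+2-\ell-\ceil{\tfrac{k+1}{\ell}}\ \Big|\ q+1\le \ell\le\min(d,k+1)\right\}
 \quad\text{for } q\ge1 .
\end{equation}
We know of no later improvement of these criteria; see \cite{Lu} for a recent use of the first one.

The aim of this paper is to find the exact numbers. Our main result, Theorem \ref{very}, replaces $\sigma(k,d,q)$ by
\[
 \floor{\frac{k-q}{q+1}} .
\]
For fixed $d$ and large $k$, the order required of $L-qM$, $q\ge1$, thus drops from about $(1-1/d)k$ to about $k/(q+1)$. By Corollary \ref{optimal} this is the final answer for branched coverings: in any given degree and dimension, lower bounds for the orders of very ampleness of the $L-qM$ force $\pi^*L$ to be $k$-very ample if and only if they are at least these numbers.

For jets the answer depends on the branching. If $B\neq\emptyset$ and $\dim X\ge 2$, we show that none of the numbers $k-q$ can be lowered. If $B=\emptyset$, they can be replaced by $\lfloor(k-q)/(q+1)\rfloor$, and Theorem \ref{jet} gives the best possible bound for arbitrary orders of jet ampleness of the $L-qM$, in terms of the discrete Fourier transform. The analogous formula for very ampleness is false in general (Example \ref{thirteen}). For very ampleness on unbranched coverings we obtain the best bound when the orders of the $L-qM$ do not increase with $q$, but we have no closed formula for arbitrary orders.

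Instead of constructing sections on $Y$, we study the linear relations that prevent a finite subscheme from imposing independent conditions. This is the point of view of Macaulay's inverse systems, in which the length of a subscheme becomes the rank of a bilinear form. The idea of bounding such a rank by a triangular submatrix is borrowed from coding theory \cite{FR}, and our lower bound has the same shape as the bound of Blackmore and Norton \cite{BN} for matrix-product codes. Division by $q+1$ also occurs in one step of the proof of \cite[Theorem 3.1]{BDS}, for subschemes supported on the ramification divisor whose ideal is a sum of eigenspaces.

Section 1 translates higher order embeddings into the language of relations. Section 2 treats jets, on all abelian coverings. Section 3 contains the criterion for $k$-very ampleness, with versions for fibre products and for arbitrary finite flat morphisms. In Section 4 we construct coverings with prescribed relations and deduce that the bounds are attained. The last section gives some explicit examples.

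The ground field is $\C$, and all varieties have positive dimension. Tensor products of line bundles are mostly written additively.

\section{Higher order embeddings and relations}

Let $E$ be a vector bundle on a projective scheme $X$ of positive dimension. It is \emph{$k$-very ample} if the map $H^0(X,E)\to H^0(E\otimes\cO_Z)$ is onto for all subschemes $Z\subset X$ of length $k+1$. It is \emph{$k$-jet ample} if this map is onto whenever $Z$ is defined by an ideal $\m_{x_1}^{k_1}\cdots\m_{x_r}^{k_r}$ with distinct points $x_i$ and $\sum k_i=k+1$. For $k=-1$ both conditions are empty.

By a \emph{functional} on $E$ we mean a family $\lambda=(\lambda_x)_{x\in X}$ of $\C$-linear forms on the completed stalks $\hat E_x$, almost all zero, such that each $\lambda_x$ vanishes on $\m_x^j\hat E_x$ for some $j\ge0$. The least such $j$ is denoted by $\mult_x\lambda$. We write $\len_x\lambda$ for the rank of the $\C$-bilinear pairing
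\begin{equation}\label{pairing}
 \hat\cO_{X,x}\times\hat E_x\lra\C,\qquad (a,s)\longmapsto\lambda_x(as).
\end{equation}
The \emph{multiplicity} and the \emph{length} of $\lambda$ are $\mult\lambda=\sum_x\mult_x\lambda$ and $\len\lambda=\sum_x\len_x\lambda$. The left kernels of the pairings (\ref{pairing}) are ideals. They define the smallest subscheme $Z$ such that $\lambda$ factors through $E\otimes\cO_Z$, and $\len\lambda$ is the length of $Z$. On a smooth $n$-fold we therefore have
\begin{equation}\label{compare}
 \mult\lambda\le\len\lambda\le(\mult\lambda)^n .
\end{equation}

We call $\lambda$ a \emph{relation} for $E$ if $\sum_x\lambda_x(s)=0$ for all $s\in H^0(X,E)$, and we put
\[
 \delta(E)=\min\len\lambda,\qquad \mu(E)=\min\mult\lambda,
\]
where $\lambda$ runs through the non-zero relations for $E$. Restriction to a finite subscheme $Z$ fails to be surjective exactly when a non-zero relation factors through $E\otimes\cO_Z$, and this failure persists when points are added to $Z$. Hence
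\begin{equation}\label{dictionary}
\begin{array}{lcl}
 E\text{ is $k$-very ample}&\iff&\delta(E)\ge k+2,\\
 E\text{ is $k$-jet ample}&\iff&\mu(E)\ge k+2 .
\end{array}
\end{equation}

Now let $\pi:Y\to X$ be finite and flat, and let $L$ be a line bundle on $X$. When working over a point $x\in X$ we trivialize $L$ near $x$ and write
\[
 A=\hat\cO_{X,x},\qquad R=A\otimes(\pi_*\cO_Y)_x=\prod_{\pi(y)=x}\hat\cO_{Y,y}.
\]
The part over $x$ of a functional $\Lambda$ on $\pi^*L$ is a linear form $\Lambda_x$ on $R$ that vanishes on $\m_x^jR$ for large $j$, and every such form occurs. The number $\len_x\Lambda:=\sum_{\pi(y)=x}\len_y\Lambda$ is the rank of the symmetric bilinear form
\[
 \beta_x:R\times R\lra\C,\qquad \beta_x(u,v)=\Lambda_x(uv).
\]
This form factors through a finite-dimensional quotient $R/\m_x^jR$, so the usual rules for ranks of block matrices apply to it. Given a decomposition $\pi_*\cO_Y=\bigoplus F_i$ into vector bundles, restriction to the summands identifies $\Lambda$ with an arbitrary tuple of functionals $\lambda_i$ on the bundles $L\otimes F_i$. We call these the \emph{components} of $\Lambda$.

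\begin{lemma}\label{components}
The functional $\Lambda$ is a relation if and only if all its components are relations. Moreover $\len\lambda_i\le\len\Lambda$ for all $i$.
\end{lemma}

\begin{proof}
The first assertion follows from $H^0(Y,\pi^*L)=\bigoplus H^0(X,L\otimes F_i)$. For the second, the pairing (\ref{pairing}) of $\lambda_i$ is the restriction of $\beta_x$ to $A\times\hat F_{i,x}$.
\end{proof}

Let $X$ be a smooth projective variety, $d\ge2$, and $f$ a non-zero section of $dM$ with divisor $B$. The associated \emph{cyclic covering} is given by $t^d=f$ in the total space of $M$, where $t$ is the tautological section. We call it \emph{unbranched} if $B=\emptyset$ and $M$ has order $d$ in $\Pic X$. For any cyclic covering $\pi_*\cO_Y=\bigoplus_{q=0}^{d-1}\cO_X(-qM)$. After trivializing $M$ near $x$, we have
\begin{equation}\label{local}
 R=A[t]/(t^d-f),\qquad \lambda_{q,x}(a)=\Lambda_x(at^q)\quad(a\in A,\ 0\le q<d),
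\end{equation}
where $\lambda_q$ is the component of $\Lambda$ on $L-qM$.

\section{Abelian coverings and $k$-jet ampleness}

For a complex-valued function $\phi$ on a finite abelian group, let $|\phi|$ be the number of elements of its support, and for a character $\eta$ let $\hat\phi(\eta)=\sum_g\phi(g)\eta(g)$. On the group $C_d$ of $d$-th roots of unity we write $\hat\phi(q)=\sum_\zeta\phi(\zeta)\zeta^q$ for $0\le q<d$. Given positive integers $m_0,\dots,m_{d-1}$, we set
\[
 \Phi(m_0,\dots,m_{d-1})=\min_{0\ne\phi:\,C_d\to\C}\ |\phi|\cdot\max\{m_q\mid\hat\phi(q)\ne0\}.
\]

\begin{theorem}\label{jet}
Let $\pi:Y\to X$ be an unbranched cyclic covering of degree $d$ defined by $M$. Let $L$ be a line bundle on $X$ and $m_q=\mu(L-qM)$. Then
\[
 \mu(\pi^*L)\ \ge\ \Phi(m_0,\dots,m_{d-1})\ \ge\ \min_{0\le q<d}(q+1)m_q .
\]
In particular, $\pi^*L$ is $k$-jet ample provided that $L-qM$ is $\floor{\frac{k-q}{q+1}}$-jet ample for $0\le q\le\min(k,d-1)$. If $d$ is prime, it suffices that this hypothesis holds after some permutation of the $d$ bundles $L-qM$.
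\end{theorem}

We first estimate $\Phi$.

\begin{lemma}\label{fourier}
Let $m_0^*\ge\dots\ge m_{d-1}^*$ be the non-increasing rearrangement of $m_0,\dots,m_{d-1}$. Then
\[
 \min_q\,(q+1)m_q\le\Phi(m_0,\dots,m_{d-1})\le\min_q\,(q+1)m_q^* .
\]
If $d$ is prime, the second inequality is an equality.
\end{lemma}

\begin{proof}
Let $\phi\neq0$, and let $q$ be the first index with $\hat\phi(q)\ne0$. Since $\hat\phi(0)=\dots=\hat\phi(q-1)=0$, the non-vanishing of Vandermonde determinants gives $|\phi|\ge q+1$. This proves the first inequality.

Order the indices as $i_0,\dots,i_{d-1}$ so that $m_{i_q}=m_q^*$. For each $q$, the $q$ linear equations $\hat\phi(i_0)=\dots=\hat\phi(i_{q-1})=0$ have a non-zero solution supported in any given set of $q+1$ elements. This proves the second inequality.

If $d$ is prime, all minors of the matrix $(\zeta^q)_{\zeta\in C_d,\,0\le q<d}$ are non-zero, by Chebotarev's theorem \cite[Lemma 1.3]{Tao}. The first argument then applies to the ordering $i_0,\dots,i_{d-1}$.
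\end{proof}

The geometric part of the proof works for every abelian covering. Let a finite abelian group $G$ act faithfully on a smooth projective variety $Y$, with smooth quotient $\pi:Y\to X$. Then $\pi_*\cO_Y=\bigoplus_\chi\cO_X(-M_\chi)$, where the line bundle $\cO_X(-M_\chi)$ consists of the functions $u$ with $u(gy)=\chi(g)u(y)$. Let $G_y$ be the stabilizer of $y\in Y$, and let $a(y,\chi)$ be the order of vanishing at $y$ of a local generator of $\cO_X(-M_\chi)$ at $\pi(y)$. Both depend on $y$ only through $\pi(y)$.

\begin{theorem}\label{abelian}
For every line bundle $L$ on $X$ one has
\[
 \mu(\pi^*L)\ \ge\ \min_{y,\chi,\phi}\ |\phi|\cdot\Big(a(y,\chi)+\max\{\mu(L-M_{\chi\eta})\mid\hat\phi(\eta)\ne0\}\Big).
\]
Here $y\in Y$, $\chi$ is a character of $G$, $\phi$ is a non-zero function on $G/G_y$, and $\eta$ runs through the characters of $G/G_y$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a non-zero relation for $\pi^*L$. Among the characters with non-zero component $\lambda_\chi$, choose one for which $m=\mu(L-M_\chi)$ is largest. Let $W$ be the support of $\lambda_\chi$ and $k_x=\mult_x\lambda_\chi$. By Lemma \ref{components}, $\lambda_\chi$ is a relation, so $\sum_{x\in W}k_x\ge m$.

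Fix $x\in W$ and a point $y$ over $x$, and put $a_x=a(y,\chi)$. Let $R_\chi\subset R$ be the $\chi$-eigenspace. There is an element $u\in\m_x^{k_x-1}R_\chi$ with $\Lambda_x(u)\ne0$. Identify the fibre over $x$ with $G/G_y$, and define
\[
 \phi_x(g)=\Lambda_{gy}(u_{gy}),
\]
where $u_{gy}$ is the component of $u$ in $\hat\cO_{Y,gy}$. For a character $\eta$ of $G/G_y$, let $e_\eta\in R$ be the element whose component at $gy$ is the constant $\eta(g)$. Then $e_\eta u\in R_{\chi\eta}$ and
\[
 \hat\phi_x(\eta)=\Lambda_x(e_\eta u).
\]
Thus $\hat\phi_x$ is non-zero at the trivial character, and $\hat\phi_x(\eta)\neq0$ implies $\lambda_{\chi\eta}\ne0$. By the choice of $\chi$, the term of the minimum that belongs to $(y,\chi,\phi_x)$ equals $|\phi_x|(a_x+m)$.

The element $u$ vanishes to order at least $k_x-1+a_x$ at every point of the fibre. Therefore $\mult_{gy}\Lambda\ge k_x+a_x$ whenever $\phi_x(g)\neq0$. Choosing $x_0\in W$ with $|\phi_{x_0}|$ minimal, we obtain
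\[
 \mult\Lambda\ \ge\ \sum_{x\in W}|\phi_x|(k_x+a_x)\ \ge\ |\phi_{x_0}|(m+a_{x_0}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{jet}]
Here $G=C_d$, all stabilizers are trivial, and all $a(y,\chi)$ are zero. Multiplying $\phi$ by a character translates $\hat\phi$ and preserves $|\phi|$, so the minimum in Theorem \ref{abelian} is $\Phi(m_0,\dots,m_{d-1})$. The remaining assertions follow from Lemma \ref{fourier} and (\ref{dictionary}), because for an integer $m$
\begin{equation}\label{arith}
 (q+1)m\ge k+2\iff m-2\ge\floor{\frac{k-q}{q+1}},
\end{equation}
and this holds automatically if $m\ge1$ and $q>k$.
\end{proof}

For a cyclic covering branched along a smooth divisor, the ramification points contribute the terms $m_q+q$ in Theorem \ref{abelian}. Since $(q+1)m_q\ge m_q+q$, we recover \cite[Theorem 2.1]{BDS} in the form
\begin{equation}\label{bdsjet}
 \mu(\pi^*L)\ge\min_{0\le q<d}\big(\mu(L-qM)+q\big).
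\end{equation}

\section{Finite coverings and $k$-very ampleness}

In our main result the branch divisor is arbitrary; it may be singular or empty.

\begin{theorem}\label{very}
Let $X$ be a smooth projective variety and $\pi:Y\to X$ a cyclic covering of degree $d$ defined by $M$. For every line bundle $L$ on $X$,
\[
 \min_{0\le q<d}\,(q+1)\,\delta(L-qM)\ \le\ \delta(\pi^*L)\ \le\ d\cdot\min_{0\le q<d}\delta(L-qM).
\]
Equivalently, for every integer $k\ge0$ the following hold.
\begin{enumerate}
\item[(a)] If $L-qM$ is $\floor{\frac{k-q}{q+1}}$-very ample for $0\le q\le\min(k,d-1)$, then $\pi^*L$ is $k$-very ample.
\item[(b)] If $\pi^*L$ is $k$-very ample, then $L-qM$ is $\left(\floor{\frac{k+1}{d}}-1\right)$-very ample for $0\le q<d$.
\end{enumerate}
\end{theorem}

Both inequalities come from a local computation.

\begin{lemma}\label{hankel}
Let $\Lambda$ be a functional on $\pi^*L$ with components $\lambda_0,\dots,\lambda_{d-1}$. Let $x\in X$ and $0\le q<d$.
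\begin{enumerate}
\item[(a)] If $\lambda_{i,x}=0$ for all $i<q$, then $\len_x\Lambda\ge(q+1)\len_x\lambda_q$.
\item[(b)] If $\lambda_{i,x}=0$ for all $i\ne q$, then
\[
 \len_x\Lambda=(q+1)\len_x\lambda_q+(d-1-q)\len_x(f\lambda_q),
\]
where $f\lambda_q$ denotes the form $a\mapsto\lambda_{q,x}(fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta_x$ in blocks with respect to $R=\bigoplus_{i=0}^{d-1}At^i$. The block in position $(i,j)$ is $H_{i+j}$, where $H_p$ is the form $(a,b)\mapsto\Lambda_x(abt^p)$ on $A$. By (\ref{local}), for $0\le p<d$ the rank of $H_p$ is $\len_x\lambda_p$ and the rank of $H_{p+d}$ is $\len_x(f\lambda_p)$.

In case (a), the restriction of $\beta_x$ to $A\oplus At\oplus\dots\oplus At^q$ is
\[
 \begin{pmatrix}
 0&\cdots&0&H_q\\
 0&\cdots&H_q&*\\
 \vdots& &\vdots&\vdots\\
 H_q&\cdots&*&*
 \end{pmatrix}.
\]
After reversing the order of the columns, this is block triangular with $q+1$ diagonal blocks $H_q$. Its rank is therefore at least $(q+1)\len_x\lambda_q$.

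In case (b), the only blocks of $\beta_x$ that can be non-zero are the $q+1$ blocks with $i+j=q$ and the $d-1-q$ blocks with $i+j=q+d$. There is exactly one of them in each row and each column, so their ranks add up to the rank of $\beta_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{very}]
Let $\Lambda$ be a non-zero relation for $\pi^*L$, and let $q$ be the first index with $\lambda_q\ne0$. Then Lemma \ref{hankel}(a) applies with this $q$ at every point of $X$, and $\lambda_q$ is a relation by Lemma \ref{components}. Summing over $x$ gives
\[
 \len\Lambda\ge(q+1)\len\lambda_q\ge(q+1)\,\delta(L-qM),
\]
which proves the lower bound.

Conversely, fix $q$ and a relation $\lambda_q$ for $L-qM$ of length $\delta(L-qM)$. The functional $\Lambda$ whose only non-zero component is $\lambda_q$ is a relation for $\pi^*L$. As $\len_x(f\lambda_q)\le\len_x\lambda_q$, Lemma \ref{hankel}(b) gives $\len\Lambda\le d\cdot\delta(L-qM)$. This proves the upper bound. Statements (a) and (b) are the translations of the two bounds by (\ref{dictionary}) and (\ref{arith}).
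\end{proof}

The group action played no role in this proof, and the method extends to other coverings. The next statement includes all unbranched abelian coverings.

\begin{theorem}\label{product}
Let $\pi:Y\to X$ be the fibre product of cyclic coverings of degrees $d_1,\dots,d_s$ defined by $M_1,\dots,M_s$. Then
\[
 \delta(\pi^*L)\ge\min_{0\le q_i<d_i}\ (q_1+1)\cdots(q_s+1)\cdot\delta(L-q_1M_1-\dots-q_sM_s).
\]
\end{theorem}

\begin{proof}
Now $R=A[t_1,\dots,t_s]/(t_1^{d_1}-f_1,\dots,t_s^{d_s}-f_s)$. Let $\prec$ be the lexicographic order on multi-indices. Given a non-zero relation $\Lambda$, let $q$ be the first multi-index with $\lambda_q\neq0$. For any $p\in\Z_{\ge0}^s$ we have $t^p\in At^{p'}$, where $p'\preceq p$ is the vector of remainders of the $p_\nu$ modulo $d_\nu$. Hence $\Lambda_x(At^p)=0$ whenever $p\prec q$.

Restrict $\beta_x$ to $\bigoplus_iAt^i\times\bigoplus_jAt^{q-j}$, where $i$ and $j$ run through the multi-indices lying componentwise between $0$ and $q$. The block $(i,j)$ vanishes for $i\prec j$, because then $q+i-j\prec q$. Each diagonal block has rank $\len_x\lambda_q$. Thus $\len\Lambda\ge\prod_\nu(q_\nu+1)\cdot\len\lambda_q$, and $\lambda_q$ is a non-zero relation.
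\end{proof}

\begin{theorem}\label{arbitrary}
Let $\pi:Y\to X$ be any finite flat morphism of degree at least $2$ onto a smooth projective variety, and write $\pi_*\cO_Y=\cO_X\oplus F$, where $F$ is the kernel of the trace. Then
\[
 \delta(\pi^*L)\ge\min\{\delta(L),\,2\,\delta(L\otimes F)\}.
\]
Thus $\pi^*L$ is $k$-very ample if $L$ is $k$-very ample and $L\otimes F$ is $\floor{\frac{k-1}2}$-very ample.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a non-zero relation, with components $\lambda$ on $L$ and $\lambda'$ on $L\otimes F$. If $\lambda\neq0$, then $\len\Lambda\ge\delta(L)$ by Lemma \ref{components}. If $\lambda=0$, then with respect to $R=A\oplus\hat F_x$ we have
\[
 \beta_x=\begin{pmatrix}0&H\\ H^{T}&*\end{pmatrix},
\]
where $H$ has rank $\len_x\lambda'$. Hence $\len\Lambda\ge2\len\lambda'\ge2\,\delta(L\otimes F)$.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{very}(a) are never stronger than those of \cite[Theorem 3.1]{BDS}. Indeed, for $1\le q\le\min(k,d-1)$, dividing $k+1$ into $q+1$ nearly equal positive parts shows that
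\[
 k+1\ge\ceil{\tfrac{k+1}{q+1}}+\floor{\tfrac{k+1}{q+1}}+(q-1),
\]
so already the term $\ell=q+1$ of (\ref{sigma}) is at least $\lfloor(k-q)/(q+1)\rfloor$. The two criteria coincide for $d=2$, which is the degree of the example used in \cite{BDS} to show sharpness. Here are the values for $k=d=15$.
\begin{center}\small
\begin{tabular}{c|ccccccccccccccc}
$q$&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$\sigma(15,15,q)$&15&9&9&9&8&8&7&7&6&5&4&3&2&1&0\\
Theorem \ref{very}&15&7&4&3&2&1&1&1&0&0&0&0&0&0&0
\end{tabular}
\end{center}
\end{remark}

\section{Coverings with prescribed relations}

We now show that the bounds for cyclic coverings are attained, whatever the orders of the bundles $L-qM$ may be.

\begin{theorem}\label{sharp}
Let $n\ge1$, $d\ge2$, and let $m_0,\dots,m_{d-1}$ be arbitrary positive integers. For each of the conditions below there are a cyclic covering $\pi:Y\to X$ of degree $d$ of smooth projective $n$-folds, defined by some $M$ and $B$, and a line bundle $L$ on $X$ with
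\[
 \delta(L-qM)=\mu(L-qM)=m_q\qquad(0\le q<d),
\]
such that the condition holds.
\begin{enumerate}
\item[(a)] $B$ is smooth and very ample, and $\delta(\pi^*L)=\min_q(q+1)m_q$.
\item[(b)] $B$ is smooth and very ample, and $\delta(\pi^*L)=d\cdot\min_qm_q$.
\item[(c)] (For $n\ge2$.) $B$ is smooth and very ample, and $\mu(\pi^*L)=\min_q(m_q+q)$.
\item[(d)] $\pi$ is unbranched, and $\mu(\pi^*L)=\delta(\pi^*L)=\Phi(m_0,\dots,m_{d-1})$.
\end{enumerate}
In (a) and (b) one can use the same $X$, $L$ and $M$.
\end{theorem}

\begin{corollary}\label{optimal}
Fix $n\ge1$, $d\ge2$, $k\ge0$ and integers $a_0,\dots,a_{d-1}\ge-1$. Consider all cyclic coverings of degree $d$ of smooth projective $n$-folds with smooth non-empty branch divisor, and all line bundles $L$.
\begin{enumerate}
\item[(a)] The $a_q$-very ampleness of all $L-qM$ implies the $k$-very ampleness of $\pi^*L$ if and only if $a_q\ge\floor{\frac{k-q}{q+1}}$ for all $q$.
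\item[(b)] For $n\ge2$, the $a_q$-jet ampleness of all $L-qM$ implies the $k$-jet ampleness of $\pi^*L$ if and only if $a_q\ge k-q$ for all $q$.
\end{enumerate}
For unbranched coverings, too, the criteria of Theorems \ref{jet} and \ref{very}(a) become false if any one of the numbers $\floor{\frac{k-q}{q+1}}$, $0\le q\le\min(k,d-1)$, is lowered.
\end{corollary}

On curves the two notions of order agree, so (a) covers jets as well in that case. The theorem rests on the fact that relations of bounded length can be prescribed at will.

\begin{proposition}\label{realize}
Let $n\ge1$ and $d,N\ge2$. Let $\Sigma$ be a non-empty finite disjoint union of copies of $\Spec\C[z_1,\dots,z_n]/(z_1,\dots,z_n)^N$, let $D=H^0(\cO_\Sigma)$, and let $K_0,\dots,K_{d-1}$ be subspaces of the dual space $D^*$. Then there are a smooth projective $n$-fold $X\supset\Sigma$ and line bundles $L,M$ on $X$, trivialized along $\Sigma$, such that for $0\le q<d$:
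\begin{itemize}
\item[$(*)$] every element of $K_q$ is a relation for $L-qM$, and every relation for $L-qM$ of length at most $N$ lies in $K_q$.
\end{itemize}
In addition, either one of the following can be arranged.
\begin{itemize}
\item[(B)] The bundle $dM$ is very ample. Every element of $D$ that equals $1$ or $z_1$ on each component of $\Sigma$ is the restriction of a section $f$ of $dM$ with smooth divisor.
\item[(U)] The bundle $M$ has order $d$, and $dM$ has a section $f$ with $f|_\Sigma=1$.
\end{itemize}
\end{proposition}

\begin{proof}
We obtain $X$ as a general complete intersection through $\Sigma$ in a toric variety. Put $r=N^3+(n+3)N$.

\medskip
\emph{Step 1. The ambient variety.} We define a $\Z^2$-graded polynomial ring $S$, in which each variable is assigned a \emph{value} in $D$. There are $u$-variables, of weights
\[
 (1,-q)\quad(0\le q<d),\qquad(2,0),\qquad(3,0),\qquad(2,-1),
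\]
and $v$-variables, of weight $(0,d)$. For the weight $(1,-q)$ take variables whose values form a basis of the annihilator $K_q^\perp\subset D$. For each of the other four weights take variables whose values form a basis of $D$ containing $1$. For every weight add $r$ \emph{null variables}, of value $0$. In case (U) we make one change: there is only a single $v$-variable, and its value is $1$. Let $c$ be the total number of variables.

The grading defines an action of $T=(\C^*)^2$ on $\C^c$. Let $\Omega$ be the open set on which some $u$-variable and some $v$-variable are non-zero. It is the semistable locus for the character $(1,1)$: a monomial of weight $(j,j)$ with $j>0$ contains variables of both kinds, and if $u$ has weight $(a,-b)$, then $u^dv^{a+b}$ has weight $(da,da)$. All stabilizers on $\Omega$ are finite, and $S_{(0,0)}=\C$. Hence
\[
 P=\Omega/T=\Proj\bigoplus_{j\ge0}S_{(j,j)}
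\]
is a geometric quotient, and a projective variety of dimension $c-2$.

For $w\in\Z^2$, the functions of weight $w$ form a coherent sheaf $\cO_P(w)$. A chart $\{uv\ne0\}$ of $P$ is the quotient of the affine space $\{u=v=1\}$ by a finite group, and on it $\cO_P(w)$ is a direct summand of the coordinate ring of that affine space. So $\cO_P(w)$ has depth $\dim P$ at every closed point. The ring of functions on $\Omega$ is $S$ in case (B) and $S[v^{-1}]$ in case (U). In both cases, comparing weights shows that
\begin{equation}\label{sections}
\begin{array}{ll}
 H^0(\cO_P(1,-q))\text{ is spanned by the variables of weight }(1,-q)&(0\le q<d),\\[2pt]
 H^0(\cO_P(0,-q))=0&(0<q<d).
\end{array}
\end{equation}

Let $U\subset P$ be the open set where, for each of the weights $(2,0)$, $(3,0)$, $(2,-1)$, some variable of that weight is non-zero. Its complement has codimension at least $r>n$. These three weights generate $\Z^2$, so over $U$ the quotient map is a Zariski locally trivial $T$-bundle. Thus $U$ is smooth, and $w\mapsto\cO_P(w)|_U$ is a homomorphism $\Z^2\to\Pic U$.

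The values of the variables define a morphism $\Sigma\to\Omega$, which induces a morphism $\Sigma\to U$. The latter is a closed embedding, because the quotients of the variables of weight $(2,0)$ by the one with value $1$ pull back to a spanning set of $D$. The lifting to $\Omega$ trivializes all $\cO_P(w)|_\Sigma$, in such a way that each variable restricts to its value.

\medskip
\emph{Step 2. The complete intersection.} Take $H=\cO_P(j,j)$ with $j$ so large and divisible that $H$ is a very ample line bundle with the following properties.
\begin{enumerate}
\item[(i)] The space $\Gamma=H^0(\cI_\Sigma\otimes H)\subset S_{(j,j)}$ generates $\cI_\Sigma\otimes H$.
\item[(ii)] $\Gamma$ maps onto $H^0(H|_Z)$ for all $Z\subset P\setminus\Sigma$ of length $N$.
\item[(iii)] $H^i(P,\cO_P(w)\otimes H^{-l})=0$ for $i<\dim P$, $l\ge1$, and $w=(1,-q)$ or $(0,-q)$ with $0\le q<d$.
\end{enumerate}
For (ii), note that if a very ample bundle satisfies (i), then its $N$-th and higher powers satisfy (ii). For (iii) we use Serre's theorem \cite[nos.\ 74--75]{Se}: if a coherent sheaf on a projective variety has depth at least $p$ at all closed points, then its sufficiently negative twists have no cohomology in degrees less than $p$.

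Let $e=c-2-n$, and let $X$ be the zero scheme of a general $e$-tuple of elements of $\Gamma$. By (i) and Bertini's theorem, $X$ is contained in $U$ and is smooth of dimension $n$ away from $\Sigma$. At a point $x$ of $\Sigma$, the image of $\cI_\Sigma$ in the cotangent space of $P$ has dimension $e$, since $\Sigma$ has embedding dimension $n$. By (i) the $e$ equations have independent differentials at $x$, so $X$ is smooth of dimension $n$ there too. Comparing lengths, we see that $\Sigma$ is defined in $X$ by $\m_x^N$ near $x$.

The Koszul complex of the equations, tensored with $\cO_P(w)$, resolves $\cO_P(w)|_X$: near $X$ the sheaf is invertible, and away from $X$ the complex is locally split exact. Since $e<\dim P$, property (iii) shows that
\begin{equation}\label{restrict}
 H^0(P,\cO_P(w))\cong H^0(X,\cO_P(w)|_X)
\end{equation}
for the weights listed in (iii). In particular $X$ is connected. We set $L=\cO_P(1,0)|_X$ and $M=\cO_P(0,1)|_X$.

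\medskip
\emph{Step 3. Subschemes away from $\Sigma$.} We claim that, for each weight $w$ that has null variables and each $Z\subset X\setminus\Sigma$ of length $N$, the null variables of weight $w$ span $H^0(\cO_P(w)|_Z)$.

Consider pairs consisting of a commutative unital algebra structure on $\C^N$ and a point $\xi\in(\C^N)^c$. Each pair defines an evaluation homomorphism $S\to\C^N$. Let $\cB$ be the locally closed set of pairs for which $\Gamma$ maps onto $\C^N$, while the images of the null variables of weight $w$ do not span $\C^N$. The algebra structures depend on at most $N^3$ parameters, and the $N\times r$ matrices of rank less than $N$ have codimension $r-N+1$. Therefore
\[
 \dim\cB\le N^3+cN-(r-N+1)=eN-1 .
\]
For each point of $\cB$, the tuples in $\Gamma^e$ that evaluate to zero form a subspace of codimension $eN$. Hence a general tuple evaluates to zero at no point of $\cB$. But a subscheme $Z$ violating the claim, together with a lifting $Z\to\Omega$ and a basis of $H^0(\cO_Z)$, would give such a point by (ii). This proves the claim.

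\medskip
\emph{Step 4. Conclusion.} By (\ref{sections}) and (\ref{restrict}), the image of $H^0(X,L-qM)$ in $D$ is $K_q^\perp$. So the relations that factor through $\Sigma$ are exactly the elements of $K_q$. Any relation of length at most $N$ factors through $\Sigma\cup Z$ for some $Z\subset X\setminus\Sigma$ of length $N$. The null variables vanish on $\Sigma$, so Step 3 shows that the part of the relation on $Z$ is zero. This proves $(*)$.

In case (B), the $v$-variables span $H^0(dM|_{\Sigma\cup Z})$ for every such $Z$. As $N\ge2$, the bundle $dM$ is very ample. Extend the given element of $D$ to a section of $dM$, and add a general combination of the null $v$-variables. The divisor of the resulting section is smooth away from $\Sigma$ by Bertini's theorem, and at a point of $\Sigma$ the section is either non-zero or has non-zero differential.

In case (U), the $v$-variable is a nowhere vanishing section of $dM$ with value $1$. By (\ref{sections}) and (\ref{restrict}) we have $H^0(X,-qM)=0$ for $0<q<d$, so $M$ has order $d$.
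\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We apply Proposition \ref{realize} with $N=(d\cdot\max_qm_q)^n$. In each case all non-zero elements of $K_q$ will have multiplicity at least $m_q$, and one of them will have length $m_q$. A relation of multiplicity less than $m_q$ has length at most $N$ by (\ref{compare}), so it vanishes by $(*)$. This gives $\delta(L-qM)=\mu(L-qM)=m_q$.

For a set $W$ of points of $\Sigma$, let $\varepsilon_W\in D^*$ be the sum of the evaluations at the points of $W$. Its length and its multiplicity both equal the cardinality of $W$.

\medskip
\emph{Cases (a) and (b).} Let the support of $\Sigma$ be a disjoint union of sets $W_q$ of cardinality $m_q$, put $K_q=\C\varepsilon_{W_q}$, and use (B). Let $\Lambda^q$ be the relation for $\pi^*L$ whose only non-zero component is $\lambda_q=\varepsilon_{W_q}$.

If $f$ restricts to $z_1$ on every component of $\Sigma$, then $f\lambda_q=0$, and $\len\Lambda^q=(q+1)m_q$ by Lemma \ref{hankel}(b). Together with Theorem \ref{very} this proves (a).

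If $f|_\Sigma=1$, the same lemma gives $\len\Lambda^q=dm_q\le N$. By Lemma \ref{components} and $(*)$, every relation for $\pi^*L$ of length at most $N$ is a linear combination of the $\Lambda^q$. These have disjoint supports, and (b) follows.

\medskip
\emph{Case (c).} Let $\Sigma$ be supported at $d$ points $x_0,\dots,x_{d-1}$. Let $K_q$ be spanned by the functional $\lambda_q$ that takes the coefficient of $z_2^{m_q-1}$ at $x_q$. Its length and multiplicity are $m_q$. Use (B), with $f$ restricting to $z_1$ everywhere. We may extend the $z_i$ to formal coordinates at $x_q$ with $z_1=f$, and then $R=\C[[t,z_2,\dots,z_n]]$. The relation whose only non-zero component is $\lambda_q$ takes the coefficient of $t^qz_2^{m_q-1}$, so it has multiplicity $m_q+q$. Together with (\ref{bdsjet}) this proves (c).

\medskip
\emph{Case (d).} Let $\phi$ attain the minimum defining $\Phi$, and put $m=\max\{m_q\mid\hat\phi(q)\ne0\}$. Let the support of $\Sigma$ be a disjoint union of sets $W,W_0,\dots,W_{d-1}$ of cardinalities $m,m_0,\dots,m_{d-1}$. Let $K_q$ be spanned by $\varepsilon_{W_q}$ and $\hat\phi(q)\varepsilon_W$, and use (U). The function $t$ identifies $\pi^{-1}(\Sigma)$ with $\Sigma\times C_d$. The functional
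\[
 \Lambda(s)=\sum_{x\in W}\sum_{\zeta\in C_d}\phi(\zeta)\,s(x,\zeta)
\]
has components $\hat\phi(q)\varepsilon_W$, so it is a relation. Its length is $|\phi|\,m=\Phi(m_0,\dots,m_{d-1})$. Thus $\mu(\pi^*L)\le\delta(\pi^*L)\le\Phi(m_0,\dots,m_{d-1})$, and Theorem \ref{jet} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
The conditions in (a) and (b) are sufficient by Theorem \ref{very} and (\ref{bdsjet}). They are necessary by Theorem \ref{sharp}(a) and (c), applied with $m_q=a_q+2$, and by (\ref{arith}).

For the last assertion, start from the non-increasing sequence $\lfloor(k+1)/(q+1)\rfloor+1$, and let $(m_q)$ be obtained by lowering the entry in question by one. Its non-increasing rearrangement has $m_p^*=\lfloor(k+1)/(p+1)\rfloor$ for some $p$. So $\Phi(m_0,\dots,m_{d-1})\le k+1$ by Lemma \ref{fourier}, and Theorem \ref{sharp}(d) gives a counterexample for both notions.
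\end{proof}

\section{Examples and applications}

When the minimum on the left in Theorem \ref{very} is attained at $q=d-1$, the two bounds agree, and the order of $\pi^*L$ is determined exactly.

\begin{example}
Let $X=\PP^n$ with $n\ge2$, let $M=\cO(r)$, and let $L=\cO(a)$ with $a\ge(d-1)r$. Then $\delta(L-qM)=a-qr+2$. The function $q\mapsto(q+1)(a-qr+2)$ is concave, so its minimum is attained at $q=0$ or $q=d-1$. For every branch divisor we get
\[
\begin{array}{ll}
 \delta(\pi^*L)=d\,\big(a-(d-1)r+2\big)&\text{if } a\le dr-2,\\[2pt]
 \delta(\pi^*L)\ge a+2&\text{if } a\ge dr-2 .
\end{array}
\]
In the second case equality holds whenever a line lifts to $Y$, for instance if $B$ is the Fermat hypersurface.

For $r\ge2$, $a=(d-1)r$ and $B$ smooth, it is shown in \cite[Example 4.3]{BDS} that $\pi^*L$ is $(d-1)$-jet ample but not $d$-jet ample. The criterion involving $\sigma$ gives at most $d$-very ampleness here, since $\sigma(k,d,d-1)\ge1$ for $k>d$. We now see that $\pi^*L$ is $(2d-2)$-very ample and not $(2d-1)$-very ample.
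\end{example}

For canonical bundles of curves, the theorem becomes a statement about gonality.

\begin{example}
On a smooth curve $C$, Riemann--Roch gives $\delta(K_C)=\gon C$. Let $\pi:Y\to X$ be a cyclic covering of curves branched along a reduced divisor of degree $dr>0$. Then $K_Y=\pi^*(K_X+(d-1)M)$, and $\delta(K_X+jM)\ge jr$ for $j\ge1$. Since $(d-j)j\ge d-1$ for $1\le j\le d-1$, Theorem \ref{very} yields
\[
 \gon Y\ge\min\{d\cdot\gon X,\ (d-1)r\}.
\]
In particular $\gon Y=d\cdot\gon X$ as soon as $(d-1)r\ge d\cdot\gon X$. The second term is attained by the smooth plane curves $t^d=f(x_0,x_1)$, which have gonality $d-1$.
\end{example}

Finally, one may ask whether Theorem \ref{jet} holds with $\delta$ in place of $\mu$. If the numbers $\delta(L-qM)$ do not increase with $q$, it does, by Theorem \ref{very} and Lemma \ref{fourier}, and it is then sharp by Theorem \ref{sharp}(d). In general it fails.

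\begin{example}\label{thirteen}
We construct an unbranched covering of degree $13$ of a fourfold with
\[
 \delta(\pi^*L)<\Phi\big(\delta(L),\delta(L-M),\dots,\delta(L-12M)\big).
\]
Consider the net of plane quartics spanned by $y^4-x^3z$, $yz^3-x^4$ and $z^4-xy^3$. Its base scheme consists of the $13$ reduced points $(1:\zeta:\zeta^4)$, $\zeta\in C_{13}$. A general member is therefore smooth and misses the three coordinate points. Every smooth plane curve is defined by the determinant of a symmetric matrix of linear forms (a theorem of Dixon, see \cite[\S4]{Be}). So there are quadratic forms $Q_0,Q_1,Q_4$ in four variables, each of rank $4$, such that $Q_0+\zeta Q_1+\zeta^4Q_4$ has rank at most $3$ for all $\zeta\in C_{13}$.

A quadratic form $Q$ defines the functional $[Q]:a\mapsto(Q(\partial)a)(0)$ on $\C[[z_1,\dots,z_4]]$. Its length is the dimension of the span of $Q$ and all its derivatives, which is $\operatorname{rank}Q+2$ for $Q\neq0$.

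Apply Proposition \ref{realize}(U) with $n=4$, $d=13$, $N=66$ and $\Sigma$ supported at one point $p$. Take $K_q=\C[Q_q]$ for $q=0,1,4$ and $K_q=0$ otherwise. Then $\delta(L-qM)=6$ for $q=0,1,4$, and $\delta(L-qM)>66$ for the other ten indices. Since $13$ is prime, Lemma \ref{fourier} gives the value $11\cdot6=66$ for $\Phi$.

On the other hand, let $\Lambda$ be the functional given by $[Q_0+\zeta^{-1}Q_1+\zeta^{-4}Q_4]$ at the point $(p,\zeta)$ of $\pi^{-1}(\Sigma)=\Sigma\times C_{13}$. Its non-zero components are $13[Q_q]$ for $q=0,1,4$, so it is a non-zero relation. Hence $\delta(\pi^*L)\le13\cdot5=65$.
\end{example}

\end{document}
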